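# A short proof of the scaling limit of the branching capacity of a random walk in $\mathbb Z^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Delmas and Hu proved that the branching capacity of the first $n$ steps of a random walk in $\mathbb Z^5$, divided by $\sqrt n$, converges in law to a multiple of the Brownian snake capacity of a Brownian path. We give a short proof. Subsequential limits of the rescaled hitting probabilities solve $\frac12\Delta v=v^2$ outside the Brownian path and satisfy a second moment lower bound. The Feynman–Kac formula shows that only one solution does so. The proof uses no conditioned or infinite trees and no invariance principle for branching random walks. It also removes the third moment assumption on the walk.

## 1. Introduction

### The theorem

Let $\mu$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $\theta$ be a symmetric irreducible step law on $\mathbb Z^5$, with covariance matrix $M_\theta$ and Green function $g$, such that
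$$\theta(\{y:|y|\ge r\})\le Cr^{-5}\qquad(r>0).\tag{1}$$
Let $p_A(x)$ be the probability that the branching random walk with laws $\mu$ and $\theta$, started from one particle at $x$, visits $A$. The *branching capacity* of a finite set $A$, introduced by Zhu [14], is
$$\operatorname{Bcap}(A)=\lim_{x\to\infty}p_A(x)/g(x).$$

Let $\mathcal N_x$ be the excursion measure of the Brownian snake started at $x\in\mathbb R^5$. For compact $K$ and $x\notin K$, let $u_K(x)$ be the $\mathcal N_x$-measure of the event that the range of the snake meets $K$. The *Brownian snake capacity*, defined in [3], is
$$\operatorname{BScap}(K)=\lim_{x\to\infty}|x|^3u_K(x).$$

**Theorem.** *Let $\xi$ be a random walk on $\mathbb Z^5$ whose steps are centred and have a finite, invertible covariance matrix $M_\xi$. Let $\beta$ be a standard Brownian motion in $\mathbb R^5$. Then, as $n\to\infty$,*
$$\frac{\operatorname{Bcap}(\{\xi_0,\dots,\xi_n\})}{\sqrt n}\ \xrightarrow{\ \text{law}\ }\ \frac{8\pi^2\sqrt{\det M_\theta}}{\sigma^2}\,\operatorname{BScap}\big(M_\theta^{-1/2}M_\xi^{1/2}\beta[0,1]\big),$$
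*and the limit is almost surely positive.*

**Normalisation.** We normalise $\mathcal N_x$ so that the duration of the excursion has density $(2\pi t^3)^{-1/2}$, as in [3, §2.2]. The constant $8\pi^2$, which is the one stated in [2], belongs to this normalisation. Thus $\mathcal N_x=2\mathbb N_x$, where $\mathbb N_x$ is Le Gall's measure, for which $\mathbb N_x(\text{height}>t)=1/(2t)$. (The arXiv version of [3] displays both normalisations, although they differ by this factor.) If $\operatorname{BScap}$ is defined from $\mathbb N_x$, then $8\pi^2$ becomes $16\pi^2$.

### Previous work

Schapira [12] showed, for simple random walks, that the expected branching capacity is of order $\sqrt n$. Bai, Delmas and Hu [2, Theorem 1.1] proved the theorem when $\xi$ is also aperiodic and irreducible and has a finite third moment. To my knowledge, theirs is the only proof in the literature.

The difficulty is that capacity is not continuous for the Hausdorff distance, so Donsker's theorem is not enough. The proof in [2] first thickens the range by $\varepsilon\sqrt n$ and applies the two main theorems of [3]: a uniform rate of convergence in the definition of $\operatorname{Bcap}$, and a scaling limit for regular sets. It then removes the thickening by a long intersection estimate. That estimate uses trees conditioned on their size, several infinite trees, absolute continuity between these models, moduli of continuity for tree-indexed walks, and a non-intersection bound of Bai and Hu [4].

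### What is new

The proof below uses none of those ingredients, and it needs only two moments of $\xi$. Branching enters only through the first-generation equation for $p_A$ and the first two moments of a sum over particles. The difficulty is resolved by a uniqueness statement for the equation
$$\tfrac12\Delta v=v^2,\qquad v\ge0,\tag{2}$$
outside a Brownian path (Proposition 5). Its proof involves only ordinary Brownian motions.

Several of the techniques have precedents. Lalley and Shao [8] took a scaling limit of the first-generation equation in dimension one. The barrier in Lemma 1(a) is of Keller–Osserman type. Lemma 2 is the usual second moment bound; compare [1, 6]. The divergence of $\int v(B_s)\,ds$ along a Brownian motion $B$ is central to the fine trace theory of Dynkin and Kuznetsov [7]. Using independent scales to beat a union bound is an idea I take from Lawler [9]; see [4, 5] for related work on the Newtonian capacity of ranges.

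### Standard facts used

Besides textbook tools (Donsker's theorem, Itô's formula, interior elliptic regularity), we use the following three facts. Constants $c,C$ may change from line to line.

**(F1)** For some $c_g>0$, $g(x)\sim c_g\,(x^TM_\theta^{-1}x)^{-3/2}$ as $x\to\infty$ [13, Theorem 2]. Hence $g(x)\asymp(1+|x|)^{-3}$ and $g*g(x)\le C(1+|x|)^{-1}$.

**(F2)** The transition matrix $Q$ of an irreducible aperiodic random walk on a five-dimensional lattice satisfies [10, §2.4]
$$Q^k(x,y)\le Ck^{-5/2},\qquad \sum_z|Q^k(x,z)-Q^k(y,z)|\le C|x-y|\,k^{-1/2}.$$

**(F3)** The function $u_K$ is the maximal solution of (2) on $K^c$. This is Dynkin's theorem; see [11, Proposition 3.17], where the equation for $\mathbb N_x$ reads $\Delta u=4u^2$. By scaling, $u_K(x)\le C\,d(x,K)^{-2}$.

## 2. Hitting probabilities

From now on we apply the map $M_\theta^{-1/2}$ to all positions. This does not change $\operatorname{Bcap}$. The lattice becomes $\Lambda=M_\theta^{-1/2}\mathbb Z^5$, with covolume $\omega=(\det M_\theta)^{-1/2}$, and a step $Y$ of the branching random walk has identity covariance. Put
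$$P\phi(x)=\mathbb E\,\phi(x+Y),\qquad L\phi=P\phi-\phi.$$

Let $f$ be the generating function of $\mu$ and let $F(s)=1-f(1-s)$. Conditioning on the first generation shows that $p=p_A$ satisfies
$$p=F(Pp)\quad\text{off }A.$$
The function $F$ is increasing and concave on $[0,1]$, so $F(s)\ge(1-\mu(0))s$. By Taylor's formula,
$$\frac{s-F(s)}{s^2}=\int_0^1(1-t)f''(1-ts)\,dt.$$
This ratio is nonincreasing in $s$, tends to $\sigma^2/2$ as $s\to0$, and equals $\mu(0)>0$ at $s=1$. Taking $s=Pp(x)$, we obtain
$$0\le Lp\le Cp^2\quad\text{and}\quad Lp=\big(\tfrac{\sigma^2}2+o(1)\big)p^2\qquad\text{off }A,\tag{3}$$
where $o(1)\to0$ as $p(x)\to0$, uniformly in $A$ and $x$.

**Lemma 1 (upper bounds).**

(a) *For all $A$ and $x\notin A$, $p_A(x)\le C\,d(x,A)^{-2}$.*

(b) *If $R$ is large enough and $A\subset\{|y|\le R\}$, then $p_A(x)\le CR^{2/3}|x|^{-8/3}$ for $|x|\ge2R$.*

*Proof.* We use a comparison principle. Suppose that $D\supset A$ and that $w:\Lambda\to[0,1]$ satisfies $w\ge p_A$ on $D$ and $w\ge F(Pw)$ off $D$. Then $p_A\le w$. Indeed, by induction on $k$, the probability of visiting $A$ before generation $k$ is at most $w$.

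(a) First let $A$ be a half-space $\{y\cdot e\le b\}$, where $|e|=1$, and write $t=x\cdot e-b$. For $a\ge1$, let $w=1$ on $D=\{t\le a\}$ and $w=a^2/t^2$ elsewhere. For $t>a$, apply Taylor's formula on the event $\{|Y|\le t/2\}$. The linear term vanishes by symmetry, so
$$Lw\le Ca^2t^{-4}+\mathbb P(|Y|>t/2)\le C'a^{-2}w^2.$$
Fix $a$ so that $C'a^{-2}\le\mu(0)$. If $Pw\le w$, then $F(Pw)\le w$. Otherwise $F(Pw)\le Pw-\mu(0)w^2\le w$. Hence $p_A\le a^2/t^2$ for $t>0$.

A general set $A$ is covered by ten half-spaces at distance $d(x,A)/\sqrt5$ from $x$. This proves (a).

(b) Let $w=1$ on $\{|x|<2R\}$ and $w=b|x|^{-8/3}$ elsewhere, with $b=C_1R^{2/3}$. By (a), we can fix $C_1$ so that $w\ge p_A$ on $D=\{|x|\le4R\}$. For large $R$ we have $w\le1$ and $b\ge1$. Since $\frac12\Delta|x|^{-8/3}=-\frac49|x|^{-14/3}$, Taylor's formula on $\{|Y|\le|x|/2\}$ and (1) give, off $D$,
$$Lw\le-b\big(\tfrac49-C|x|^{-1}\big)|x|^{-14/3}+C|x|^{-5}.$$
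This is negative when $R$ is large, and then $F(Pw)\le Pw\le w$. ∎

**Lemma 2 (lower bound).** *Let $\nu$ be a probability measure on $A$ and let $r\ge1$. If $r\le|x-a|\le10r$ for all $a$ in the support of $\nu$, then*
$$p_A(x)\ge\frac c{r^3I(\nu)},\qquad\text{where}\quad I(\nu)=\sum_{a,b}\frac{\nu(a)\nu(b)}{1+|a-b|}.$$

*Proof.* Let $Z$ be the sum, over all particles, of the $\nu$-mass of their positions. Its mean is $\psi(x)$, where $\psi=g*\nu=\nu+P\psi$, and $\psi(x)\ge cr^{-3}$ by (F1). Sorting pairs of particles by the position $y$ of their last common ancestor gives
$$\mathbb EZ^2=\sum_yg(x-y)\big[\nu^2+2\nu P\psi+\sigma^2(P\psi)^2\big](y)\le C\sum_yg(x-y)\psi(y)^2.$$
By (F1), the terms with $|y-x|\le r/2$ contribute at most $Cr^2r^{-6}$. The others contribute at most $Cr^{-3}\sum_y\psi(y)^2\le Cr^{-3}I(\nu)$. Since $I(\nu)\ge c/r$, we get $\mathbb EZ^2\le Cr^{-3}I(\nu)$. Finally, $p_A(x)\ge\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. ∎

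**Lemma 3.** *For finite $A$, $\operatorname{Bcap}(A)=-\sum_yLp_A(y)$.*

*Proof.* The first moment bound gives $p\le\sum_{a\in A}g(\cdot-a)$. Hence $P^kp\to0$ pointwise, and $|Lp(y)|\le C_A(1+|y|)^{-6}$ by (3). Letting $k\to\infty$ in $p-P^kp=-\sum_{j<k}P^jLp$, we find
$$\frac{p(x)}{g(x)}=-\sum_y\frac{g(x-y)}{g(x)}\,Lp(y).$$
As $x\to\infty$, the terms with $|y-x|\le|x|/2$ contribute $O(|x|^3|x|^2|x|^{-6})\to0$. In the other terms, the ratio $g(x-y)/g(x)$ is bounded, and it tends to $1$ for each fixed $y$. Dominated convergence finishes the proof. ∎

## 3. Subsequential limits

This section is deterministic. Let $K$ be a nonempty compact set, and let $A_n\subset\Lambda$ be finite sets with $\max_{a\in A_n}d(a/\sqrt n,K)\to0$. On $\Lambda_n=\Lambda/\sqrt n$ define
$$v_n(x)=\tfrac{\sigma^2}2\,n\,p_{A_n}(\sqrt n\,x).$$
We write $v_n\to v$ if $v_n-v\to0$ uniformly on $\Lambda_n\cap U$ for every compact $U\subset K^c$.

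**Proposition 4.**

(a) *Every subsequence has a further subsequence along which $v_n\to v$, for some classical solution $v$ of (2) on $K^c$.*

(b) *If $v_n\to u_K$ along a subsequence, then along it*
$$n^{-1/2}\operatorname{Bcap}(A_n)\to\frac{8\pi^2}{\omega\sigma^2}\operatorname{BScap}(K).$$

*Proof.* Put $L_n\phi(x)=n\,\mathbb E[\phi(x+Y/\sqrt n)-\phi(x)]$ and $D_\delta=\{x:d(x,K)\ge\delta\}$. By Lemma 1(a) and (3), for fixed $\delta>0$ and large $n$,
$$v_n\le C_\delta\quad\text{and}\quad L_nv_n=(1+o(1))\,v_n^2\qquad\text{uniformly on }D_\delta.\tag{4}$$
Near $K$ we use only $v_n\le Cn$. This is enough because, by (1),
$$n^2\,\mathbb P(|Y|>\delta\sqrt n)\to0.\tag{5}$$

*Compactness.* In this step constants may depend on $\delta$. Let $\bar v_n=\min(v_n,C_\delta)$. By (4) and (5), $|L_n\bar v_n|\le C$ on $D_{2\delta}$.

Consider the lazy walk on $\Lambda_n$ with transition matrix $Q=\mathrm{Id}+L_n/(2n)$. Started from $x\in D_{3\delta}$, it leaves $D_{2\delta}$ within $k$ steps with probability at most $Ck/n$, by Kolmogorov's inequality. Optional stopping therefore gives $|Q^k\bar v_n(x)-v_n(x)|\le Ck/n$. By (F2), for distinct $x,y\in\Lambda_n\cap D_{3\delta}$,
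$$|v_n(x)-v_n(y)|\le C\big(k/n+|x-y|\sqrt{n/k}\big)\le C'|x-y|^{2/3},$$
where we chose $k=\lceil n|x-y|^{2/3}\rceil$. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence along which $v_n\to v$, with $v$ continuous on $K^c$.

*The equation.* Write $\langle\phi,\psi\rangle_n=\omega n^{-5/2}\sum_{x\in\Lambda_n}\phi(x)\psi(x)$. If $\phi\in C_c^\infty(\mathbb R^5)$ is constant near $K$, then
$$\langle L_nv_n,\phi\rangle_n=\langle v_n,L_n\phi\rangle_n\longrightarrow\tfrac12\int v\,\Delta\phi.\tag{6}$$
The equality follows from the symmetry of $Y$. For the limit, let $U$ be the closed $\delta$-neighbourhood of the support of $\nabla\phi$, with $\delta$ so small that $U\cap K=\emptyset$. On $U$, both $v_n\to v$ and $L_n\phi\to\frac12\Delta\phi$ uniformly. Off $U$, only jumps longer than $\delta$ contribute to $L_n\phi$. That part of the sum is therefore at most $Cn^2\,\mathbb P(|Y|>\delta\sqrt n)\langle|\phi|,1\rangle_n$ in absolute value, which tends to $0$ by (5). This proves (6).

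Taking $\phi$ supported in $K^c$ and using (4), we see that $\frac12\Delta v=v^2$ in the sense of distributions. By elliptic regularity, $v$ is a classical solution. This proves (a).

*The capacity.* Suppose that $v=u_K$. Let $\chi\in C_c^\infty(\mathbb R^5)$ equal $1$ on an open ball that is centred at $0$ and contains $K$. By Lemma 3,
$$-\frac{\omega\sigma^2}2\,\frac{\operatorname{Bcap}(A_n)}{\sqrt n}=\langle L_nv_n,\chi\rangle_n+\langle L_nv_n,1-\chi\rangle_n\longrightarrow\tfrac12\int u_K\Delta\chi+\int(1-\chi)u_K^2 .$$
The first term converges by (6). The second converges by (4), since Lemma 1(b) gives the integrable bound $v_n(x)^2\le C|x|^{-16/3}$ for large $|x|$.

The left side does not involve $\chi$, so we may replace $\chi$ by $\chi(\cdot/R)$ in the limit and let $R\to\infty$. The second integral tends to $0$. The first term becomes
$$\tfrac12\int R^3u_K(Rx)\,\Delta\chi(x)\,dx\longrightarrow\tfrac12\operatorname{BScap}(K)\int|x|^{-3}\Delta\chi(x)\,dx=-4\pi^2\operatorname{BScap}(K),$$
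because $\Delta|x|^{-3}=-8\pi^2\delta_0$ in $\mathbb R^5$. This proves (b). ∎

## 4. Uniqueness outside a Brownian path

Let $\gamma=M_\theta^{-1/2}M_\xi^{1/2}\beta$, extended to a two-sided Brownian motion, and let $K=\gamma[0,1]$. For a compact interval $J$ of positive length, put
$$\mathcal E(J)=\frac1{|J|^2}\iint_{J^2}\frac{ds\,dt}{|\gamma_s-\gamma_t|}.$$
Since $\mathbb E|\gamma_s-\gamma_t|^{-1}=C|s-t|^{-1/2}$, almost surely all these energies are finite. The continuum form of Lemma 2 is the condition
$$v(x)\ge\frac{c_0}{r^3\mathcal E(J)}\quad\text{whenever }x\notin K,\ J\subset[0,1],\text{ and }r<|x-\gamma_s|<10r\text{ for all }s\in J.\tag{7}$$

**Proposition 5.** *Almost surely, every solution $v$ of (2) on $K^c$ that satisfies (7) for some $c_0>0$ equals $u_K$.*

The idea is that a Brownian motion $B$ approaching $K$ gains a contribution to $\int v(B_s)\,ds$ at every dyadic scale. The Feynman–Kac formula discounts $u_K-v$, relative to $u_K$, by the exponential of this integral.

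*Proof.* **Step 1: almost sure properties of $\gamma$.** Given $t\in[0,1]$, follow $\gamma$ from time $t$, forwards if $t\le\frac12$ and backwards otherwise. Let $J_{t,k}$ be the time interval that starts when the path first reaches distance $2^{-k}$ from $\gamma_t$, and ends when it has first moved distance $2^{-k}$ from the point so reached. During $J_{t,k}$ the path is within $2\cdot2^{-k}$ of $\gamma_t$, and $J_{t,k}$ ends no later than $J_{t,k-1}$ starts.

By the strong Markov property and scaling, for each fixed $t$ the variables
$$X_{t,k}=2^k/\mathcal E(J_{t,k}),\qquad k\ge1,$$
are independent copies of a strictly positive variable $X$, whose law does not depend on $t$.

Let $T$ be the exit time of a standard Brownian motion from the unit ball, started at the centre, and let $\varphi(a)=\mathbb Ee^{-aT}$. Since $X$ and $T$ are positive, we can fix $\lambda>0$ with $\mathbb E\varphi(\lambda X)\le2^{-10}$. Define
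$$G_m=2^{-5m}\mathbb Z\cap[0,1],\qquad\Sigma_m=\sum_{t\in G_m}\ \prod_{k=m}^{2m-1}\varphi(\lambda X_{t,k}).$$
Almost surely, the following three statements hold.

1. $16^m\Sigma_m\to0$. Indeed, $\mathbb E[16^m\Sigma_m]\le2\cdot2^{4m+5m-10m}$ is summable.
2. For large $m$, every point of $K$ is within $4^{-m}$ of some $\gamma_t$ with $t\in G_m$. Indeed, $\gamma$ is Hölder continuous on $[0,1]$ with an exponent greater than $2/5$.
3. For large $k$, $J_{t,k}\subset[0,1]$ for all $t$. Indeed, the diameters of $\gamma[s,s+\frac12]$, $0\le s\le\frac12$, are bounded away from zero.

Fix such a path $\gamma$, a solution $v$ satisfying (7), and a point $x\notin K$. For the rest of the proof, the only randomness is a standard Brownian motion $B$ started at $x$.

**Step 2: the integral of $v$ along $B$ is large.** Take $m$ so large that statement 2 holds, statement 3 holds for all $k\ge m$, and $d(x,K)>6\cdot2^{-m}$. Put
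$$\rho_{t,k}=\inf\{s:|B_s-\gamma_t|\le6\cdot2^{-k}\},\qquad\tau=\min_{t\in G_m}\rho_{t,2m},\qquad H=\int_0^\tau v(B_s)\,ds.$$
By statement 2, $d(B_s,K)\ge4^{-m}$ up to time $\tau$.

When $\rho_{t,k}<\infty$, let $4^{-k}T_{t,k}$ be the time that $B$ takes after $\rho_{t,k}$ to move distance $2^{-k}$. For $k\ge m$, the distance from $B$ to $\gamma_t$ during this period lies in $[5\cdot2^{-k},7\cdot2^{-k}]$. So the period ends before $\rho_{t,k+1}$, and throughout it the distance from $B$ to each point of $\gamma(J_{t,k})$ lies in $[3\cdot2^{-k},9\cdot2^{-k}]$.

On the event $\{\tau=\rho_{t,2m}<\infty\}$, the periods with $m\le k<2m$ are disjoint and contained in $[0,\tau]$. During the $k$-th one, (7) with $r=2^{-k}$ gives $v(B_s)\ge c_04^kX_{t,k}$. Hence, on this event,
$$H\ge c_0\sum_{k=m}^{2m-1}X_{t,k}T_{t,k}.$$
On $\{\rho_{t,k}<\infty\}$, the conditional law of $T_{t,k}$ given the past at time $\rho_{t,k}$ is that of $T$. Applying the strong Markov property successively at these times, and summing over $t\in G_m$, we get $\mathbb E[e^{-\lambda H/c_0};\tau<\infty]\le\Sigma_m$. Therefore, for every $\ell>0$,
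$$\mathbb P(\tau<\infty,\ H\le\ell)\le e^{\lambda\ell/c_0}\,\Sigma_m.\tag{8}$$

**Step 3: Feynman–Kac.** Write $u=u_K$ and $h=u-v$. By (F3), $0\le h\le u$, and $u(B_s)\le C16^m$ up to time $\tau$. Also $\frac12\Delta u=u^2$ and $\frac12\Delta h=(u+v)h$. By Itô's formula, the processes
$$u(B_s)\exp\Big(-\int_0^su(B_{s'})\,ds'\Big)\qquad\text{and}\qquad h(B_s)\exp\Big(-\int_0^s(u+v)(B_{s'})\,ds'\Big),$$
stopped at $\tau$, are bounded martingales. On $\{\tau=\infty\}$ both tend to $0$, since $B$ is transient and $u$ vanishes at infinity.

Let $\Phi$ be the terminal value of the first martingale. Then $\mathbb E\Phi=u(x)$ and $0\le\Phi\le C16^m\mathbf 1_{\{\tau<\infty\}}$. The terminal value of the second is at most $\Phi e^{-H}$. Splitting according to whether $H>\ell$ and using (8), we obtain
$$h(x)\le\mathbb E[\Phi e^{-H}]\le e^{-\ell}u(x)+Ce^{\lambda\ell/c_0}\,16^m\Sigma_m.$$
Let $m\to\infty$, using statement 1, and then let $\ell\to\infty$. This gives $h(x)=0$. ∎

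## 5. Proof of the theorem

By translation invariance, assume $\xi_0=0$. By the theorems of Donsker and Skorokhod, we can construct $\gamma$ and processes $\gamma^n$ on one probability space so that $\gamma^n$ has the law of $(n^{-1/2}M_\theta^{-1/2}\xi_{\lfloor nt\rfloor})_{t\in[0,1]}$ and $\gamma^n\to\gamma$ uniformly on $[0,1]$, almost surely. Section 3 then applies to $A_n=\sqrt n\,\gamma^n[0,1]$ and $K=\gamma[0,1]$.

It suffices to show that every subsequence has a further subsequence along which, almost surely,
$$n^{-1/2}\operatorname{Bcap}(A_n)\to\frac{8\pi^2}{\omega\sigma^2}\operatorname{BScap}(K).\tag{9}$$

**The energies converge.** We have $\sup_y\mathbb P(\xi_j=y)\le Cj^{-5/2}$. To see this, let $\xi'$ be an independent copy of $\xi$. The supremum is nonincreasing in $j$, and $\mathbb P(\xi_{2j}=y)\le\mathbb P(\xi_j-\xi'_j=0)$ by Cauchy–Schwarz. The walk $\xi-\xi'$ is irreducible and aperiodic on the five-dimensional lattice that it generates, so (F2) applies.

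Splitting at $|\xi_j|=\sqrt j$ now gives $\mathbb E(1+|\xi_j|)^{-3/2}\le C(1+j)^{-3/4}$. Hence the kernels
$$\kappa_n(s,t)=\big(n^{-1/2}+|\gamma^n_s-\gamma^n_t|\big)^{-1}$$
satisfy $\mathbb E\,\kappa_n(s,t)^{3/2}\le C|s-t|^{-3/4}$. They are therefore uniformly integrable with respect to $\mathbb P\otimes ds\,dt$. They converge almost everywhere to $|\gamma_s-\gamma_t|^{-1}$, and so also in $L^1$. Thus any subsequence has a further subsequence $\mathcal S$ along which, almost surely,
$$\kappa_n(s,t)\to|\gamma_s-\gamma_t|^{-1}\quad\text{in }L^1([0,1]^2).\tag{10}$$

**The limit is $u_K$.** Fix an outcome for which $\gamma^n\to\gamma$ uniformly, (10) holds, and the conclusion of Proposition 5 holds. Let $v$ be any limit of $v_n$ along a subsequence of $\mathcal S$, as provided by Proposition 4(a).

Let $x,J,r$ be as in (7), and choose $x_n\in\Lambda_n$ with $x_n\to x$. Let $\nu_n$ be the image of the uniform law on $J$ under $s\mapsto\sqrt n\,\gamma^n_s$. By (10),
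$$\sqrt n\,I(\nu_n)=\frac1{|J|^2}\iint_{J^2}\kappa_n\longrightarrow\mathcal E(J).$$
For large $n$, Lemma 2 applies at the point $\sqrt n\,x_n$ with radius $r\sqrt n$. It gives
$$v_n(x_n)\ge\frac{c\,\sigma^2}{2r^3\sqrt n\,I(\nu_n)}.$$
So $v$ satisfies (7) with $c_0=c\sigma^2/2$, and Proposition 5 gives $v=u_K$.

Every subsequential limit is therefore $u_K$, so $v_n\to u_K$ along $\mathcal S$. Proposition 4(b) now gives (9). Since $1/\omega=\sqrt{\det M_\theta}$, this proves the stated convergence.

**Positivity.** We have just seen that $u_K$ satisfies (7) almost surely. Taking $J=[0,1]$ and $r=|x|/2$, and letting $x\to\infty$, we get
$$\operatorname{BScap}(K)\ge\frac{8c_0}{\mathcal E([0,1])}>0.\qquad∎$$
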